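\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Hom}{\mathbf{H}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\nb}{\overline{\beta}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\nul}{\operatorname{null}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}

\begin{document}
\title{Estimating Normalized Betti Numbers is NP-Hard in Every Coefficient Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article proves that it is NP-hard to estimate the normalized Betti number of a Rips complex to inverse polynomial additive error, even when the simplices can be sampled efficiently. One deterministic reduction works for all coefficient fields. Unless $\mathsf{NP}\subseteq\mathsf{BQP}$, the spectral gap assumption of the quantum algorithms for Betti numbers therefore cannot be removed. In positive characteristic, the problem remains hard even under that assumption. The same results hold for succinctly described $2$-complexes of bounded degree. They rest on a construction that makes the number of solutions of a Boolean formula the order of a cyclic summand of integral homology, repeated with a multiplicity that is an inverse polynomial fraction of the size of the complex.
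\end{abstract}

\maketitle

\section{Introduction}

The homology of a complex depends on the choice of coefficients, and the differences between coefficient fields reveal the torsion of its integral homology. Boissonnat and Maria~\cite{BM} showed that a single matrix reduction can handle many fields, so that in practice torsion costs little more than Betti numbers. This requires the complex to be written down. A Rips complex may however have exponentially many simplices in the number of its points, and one then has to work with samples.

The quantity suited to sampling is the \emph{normalized Betti number} $\beta_d/m_d$, where $m_d$ is the number of $d$-simplices. Two positive results are known, both in characteristic zero. For complexes of bounded degree, Elek~\cite{Elek} estimates it to any fixed error with a bounded number of queries. For Rips complexes whose simplices can be sampled, the quantum algorithm of Lloyd, Garnerone and Zanardi~\cite{LGZ} estimates it to inverse polynomial error in polynomial time, provided that the Laplacian has an inverse polynomial spectral gap; see~\cite{GCD,Berry} for its analysis and~\cite{AGSS} for a classical counterpart. It is natural to ask whether the gap is needed, and whether such algorithms extend to finite fields, and hence to torsion.

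We answer both questions. Without a spectral gap, estimation to inverse polynomial error is NP-hard in every field. With a spectral gap, it is still NP-hard in every field of positive characteristic. On gapped inputs, a change of coefficients thus turns a tractable problem into an NP-hard one.

The difficulty is that the normalized Betti number is robust. Removing a simplex changes a Betti number by at most one, so a reduction that creates one cycle per solution of a formula goes unnoticed. We need a single solution to affect a large part of the homology. To this end, we express the number of solutions \emph{times the identity} as a polynomial-size combination of sparse operators, using Wick's theorem for free fields. The operators act on a graded module of subexponential growth. They can therefore be truncated, and the whole computation fits in a space only polynomially larger than the one on which the identity holds. We then realize the resulting matrix as a boundary matrix.

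The \emph{exact} homology of clique complexes is known to be hard~\cite{AS,SL,CK}, and deciding whether it vanishes is PSPACE-complete~\cite{Rudolph}. Detecting a single torsion summand is also hard~\cite{Wes,NBP}. These results do not cover an additive error of $m_d/\poly$. For normalized quantities, hardness for the class $\mathsf{DQC}_1\subseteq\mathsf{BQP}$ is known for relaxations that count small eigenvalues~\cite{GCD,CC,LKBH}, and the complexity of normalized Betti numbers themselves is recorded as open in~\cite{LKBH}. The closest result is due to Strelchuk, Subramanian and Weso{\l}owski~\cite{SSW}. It gives hardness under the planted clique conjecture, on complexes in which it is already hard to find one $d$-simplex. In our complexes the $d$-simplices are explicitly enumerated. We know of no earlier NP-hardness result in this setting, for any field.

\section{Background}

\subsection{Homology with General Coefficients}

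We refer to~\cite{Hatcher} for simplicial homology. Let $\K$ be a simplicial complex of dimension $d$, with $m_d$ simplices of dimension $d$ and integer boundary matrix $\partial_d$. Only the top dimension is needed for our lower bounds. For a field $\F$, write $\nul_\F$ for the dimension of the kernel of an integer matrix over $\F$. The Betti number and the \emph{normalized Betti number} are
\[
\beta_d(\K,\F)=\nul_\F\partial_d,\qquad \nb(\K,\F)=\beta_d(\K,\F)/m_d .
\]
The torsion subgroup of $\Hom_{d-1}(\K,\Z)$ is that of the cokernel of $\partial_d$. If it has $t(d-1,q)$ primary summands for the prime $q$, then
\begin{equation}\label{eq:uct}
\beta_d(\K,\Z/q\Z)=\beta_d(\K,\Q)+t(d-1,q).
\end{equation}
The \emph{Laplacian} is the real matrix $\Delta=\partial_d^{\mathsf T}\partial_d$, and its \emph{spectral gap} is its least non-zero eigenvalue. For a real matrix $\M$ we write $\sigma(\M)=\min_{\|x\|=1}\|\M x\|$.

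Two integer matrices are \emph{equivalent}, written $\M\sim\M'$, if they differ by left and right multiplication by matrices invertible over $\Z$. If $J$ is nilpotent and $\theta\in\Z$, block elimination gives
\begin{equation}\label{eq:schur}
\begin{pmatrix} I-J&-U\\ W&-\theta I\end{pmatrix}
\ \sim\ I\oplus\bigl(W(I-J)^{-1}U-\theta I\bigr).
\end{equation}

\subsection{Succinct Matrices and Complexes}

A \emph{succinct matrix} is a square integer matrix given by its size in binary, and by Boolean circuits that list the non-zero entries of a given row or column, with their positions. The number of non-zero entries in a row or column, and their bit length, are at most the length of the description.

\begin{definition}
A \emph{succinct complex} of dimension $d$ has bit strings as vertices. It is given by $m_d$ in binary, by circuits computing a bijection from $\{1,\dots,m_d\}$ to the $d$-simplices and its inverse, and by a circuit listing the simplices obtained by adding one vertex to a given simplex. We consider two types:
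\begin{itemize}
\item[(B)] $d=2$, and the vertex degrees are bounded by an absolute constant;
\item[(R)] the complex is the clique complex of a graph, whose adjacency matrix is part of the description.
\end{itemize}
\end{definition}

In a succinct complex one can efficiently sample a uniform $d$-simplex, or prepare the uniform superposition of the $d$-simplices. A complex of type (R) is the Rips complex at scale $1$ of the metric in which adjacent vertices are at distance $1$ and the other pairs at distance $2$.

\section{Estimation of Betti Numbers in Various Fields}

We call \emph{Betti estimation over $\F$} the following problem: given a succinct complex $\K$ and an integer $1/\varepsilon$ in unary, output a number within $\varepsilon$ of $\nb(\K,\F)$. Below, $\Phi$ is a Boolean formula in conjunctive normal form with at most three literals per clause, and $\#\Phi$ is its number of satisfying assignments. The results of this section are proved in Section~\ref{sec:proofs}.

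\subsection{Hardness in Every Field}

\begin{theorem}\label{thm:main}
For each of the types \textup{(B)} and \textup{(R)}, there is a deterministic polynomial-time algorithm that maps $\Phi$ to a succinct complex $\K$ of that type and a rational number $\eta\geq1/\poly(|\Phi|)$ such that, for every field $\F$,
\[
\nb(\K,\F)\leq\eta\ \text{ if $\Phi$ is satisfiable},\qquad
\nb(\K,\F)\geq\tfrac32\eta\ \text{ otherwise}.
\]
In particular, Betti estimation is NP-hard over every field.
\end{theorem}

\subsection{Inference of Torsion}

A variant of the construction stores $\#\Phi$ itself in the integral homology.

\begin{theorem}\label{thm:count}
For each of the two types, there is a deterministic polynomial-time algorithm that maps $\Phi$ and an integer $\theta$ to a succinct complex $\K$ and an inverse polynomial $\eta$ such that, for every field $\F$,
\[
\nb(\K,\F)\geq\eta\ \text{ if $\#\Phi=\theta$ in $\F$},\qquad
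\nb(\K,\F)=0\ \text{ otherwise}.
\]
For type \textup{(B)} and $\#\Phi\neq\theta$, the torsion subgroup of $\Hom_1(\K,\Z)$ is $\bigl(\Z/(\#\Phi-\theta)\Z\bigr)^{\eta m_2}$.
\end{theorem}

A spectral gap does not help in positive characteristic.

\begin{theorem}\label{thm:gap}
Fix primes $q_1,\dots,q_r$. The algorithms of Theorems~\ref{thm:main} and~\ref{thm:count} can be modified so that their conclusions on $\nb(\K,\F)$ hold in the characteristics $q_1,\dots,q_r$, and all eigenvalues of $\Delta$ are at least $\gamma$. Here $\gamma$ is inverse polynomial for type \textup{(R)}, and is a positive constant depending only on the primes for type \textup{(B)}.
\end{theorem}

These complexes have $\beta_d(\K,\Q)=0$. By Equation~\eqref{eq:uct}, the quantity that is hard to estimate is then the density $t(d-1,q_i)/m_d$ of torsion summands.

\section{Construction of the Matrix}

This section proves the algebraic form of the results.

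\begin{proposition}\label{prop:matrix}
From $\Phi$ and $\theta$ one can compute in polynomial time an integer $s\geq1$ and a succinct matrix $\M$ of size at most $s\cdot\poly(|\Phi|)$, with either one of the following properties:
\begin{enumerate}
\item $\M\sim I\oplus(\#\Phi-\theta)I_s$;
\item for every field $\F$, $\nul_\F\M\leq s$ if $\Phi$ is satisfiable, and $\nul_\F\M=2s$ otherwise.
\end{enumerate}
\end{proposition}

\subsection{Formulas as Pairs of Polynomials}

We may assume that the clauses are non-empty and that every variable occurs between one and three times. Indeed, a variable with more occurrences can be replaced by one copy per occurrence, the copies being tied by a cycle of implications~\cite{Tovey}. This preserves $\#\Phi$.

Let $n$ be the number of variables, and number their occurrences $o=1,\dots,h$. Introduce indeterminates $y$ and $X_{o,b}$, for $b\in\{0,1\}$. For a clause $C$, let $P_C$ be the sum of the monomials $\prod_{o\in C}X_{o,b_o}$ over the assignments of bits to its occurrences that satisfy it. For the $i$-th variable, let
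\[
P'_i=\prod_o X_{o,0}+y^{2^{i-1}}\prod_o X_{o,1},
\]
where $o$ ranges over the occurrences of that variable. Write $X^b=\prod_{o=1}^hX_{o,b_o}$ for $b\in\{0,1\}^h$, and expand
\[
P=\prod_CP_C=\sum_b a(b)X^b,\qquad P'=\prod_iP'_i=\sum_b a'(b)X^b .
\]
The coefficient $a(b)$ is $1$ if $b$ satisfies all clauses, and $0$ otherwise. The coefficient $a'(b)$ is non-zero exactly when $b$ gives consistent values to the variables. Consequently,
\begin{equation}\label{eq:f}
f(y):=\sum_b a(b)a'(b)=\sum_{x\text{ satisfies }\Phi}y^{\,x_1+2x_2+\dots+2^{n-1}x_n}.
\end{equation}
The polynomial $f$ has coefficients in $\{0,1\}$ and degree less than $2^n$, and $f(1)=\#\Phi$.

\subsection{A Commutator Identity}

Let $R$ be the polynomial ring over $\Z[y]$ in the variables $u_{o,b,j}$ and $v_{o,b,j}$, for $1\leq o\leq h$, $b\in\{0,1\}$ and $j\geq1$. These two variables have \emph{weight} $j$, and the weight of a monomial is the sum of the weights of its factors. Monomials do not involve $y$, and operators are $\Z[y]$-linear. Define the formal series of operators
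\[
\varphi_{o,b}(z)=\sum_{j\geq1}\Bigl(u_{o,b,j}\,z^j+j\frac{\partial}{\partial v_{o,b,j}}\,z^{-j}\Bigr),\qquad
\psi_{o,b}(w)=\sum_{j\geq1}\Bigl(v_{o,b,j}\,w^j+j\frac{\partial}{\partial u_{o,b,j}}\,w^{-j}\Bigr).
\]
The coefficients of all the $\varphi_{o,b}$ commute with one another, and so do those of all the $\psi_{o,b}$. We may therefore substitute these series for the $X_{o,b}$, and set
\[
A(z)=P(\varphi(z))=\sum_{k\in\Z}A_kz^k,\qquad B(w)=P'(\psi(w))=\sum_{k\in\Z}B_kw^k .
\]
Only finitely many products of derivatives act non-trivially on a given monomial, so $A_k$ and $B_k$ are well-defined operators on $R$. Both change the weight by $k$. Finally, define integers $g_k$ by
\[
g(\xi)=\xi^{-h}(1-\xi)^{2h-1}=\sum_{k=-h}^{h-1}g_k\xi^k .
\]

The next lemma is an instance of Wick's theorem and of the locality of free fields, which are standard in the theory of vertex algebras~\cite{Kac}. The factor $g$ isolates the pole of highest order in the operator product expansion of $A$ and $B$. We give a direct proof over the integers.

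\begin{lemma}\label{lem:wick}
As operators on $R$,
\[
\sum_{k=-h}^{h-1}g_k\,\bigl(A_kB_{-k}-B_{-k}A_k\bigr)=f(y)\cdot\mathrm{id}.
\]
\end{lemma}

\begin{proof}
Put $\xi=w/z$, $c_+=\sum_{j\geq1}j\xi^j$ and $c_-=\sum_{j\geq1}j\xi^{-j}$. Both series satisfy $(1-\xi)^2c_\pm=\xi$.

Fix a monomial $\mu=\prod_o\mu_o$, where $\mu_o$ involves only the variables with first index $o$. Split $\varphi_{o,b}(z)=\varphi^++\varphi^-$ and $\psi_{o,b'}(w)=\psi^++\psi^-$ into their multiplication and derivative parts, and let
\[
F_{o,b,b'}=(\varphi^+\psi^++\varphi^+\psi^-+\psi^+\varphi^-+\varphi^-\psi^-)\,\mu_o .
\]
The derivatives act first, so $F_{o,b,b'}$ lies in the ring $\mathcal L=R[[z,w]][z^{-1},w^{-1}]$. We have $[\varphi^-,\psi^+]=\delta_{bb'}c_+$ and $[\psi^-,\varphi^+]=\delta_{bb'}c_-$, and hence
\[
\varphi_{o,b}(z)\psi_{o,b'}(w)\mu_o=F_{o,b,b'}+\delta_{bb'}c_+\mu_o,\qquad
\psi_{o,b'}(w)\varphi_{o,b}(z)\mu_o=F_{o,b,b'}+\delta_{bb'}c_-\mu_o .
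\]
Consider the polynomial in one indeterminate $c$, with coefficients in $\mathcal L$,
\[
G(c)=\sum_{b,b'\in\{0,1\}^h}a(b)a'(b')\prod_{o=1}^h\bigl(F_{o,b_o,b'_o}+\delta_{b_ob'_o}\,c\,\mu_o\bigr)=\sum_{i=0}^hG_ic^i .
\]
By Equation~\eqref{eq:f}, $G_h=f\mu$. Operators attached to distinct occurrences act on disjoint sets of variables. Therefore $A(z)B(w)\mu=G(c_+)$ in the ring $R((z))((w))$, and $B(w)A(z)\mu=G(c_-)$ in the ring $R((w))((z))$. Both rings contain $\mathcal L$.

For $i<h$, the product $g(\xi)c_\pm^i=\xi^{i-h}(1-\xi)^{2(h-i)-1}$ is a Laurent polynomial that does not depend on the sign. For $i=h$ we have $g(\xi)c_\pm^h=\xi^{-1}(1-\xi)c_\pm$, that is,
\[
g(\xi)c_+^h=\sum_{j\geq0}\xi^j,\qquad g(\xi)c_-^h=-\sum_{j<0}\xi^j .
\]
Subtracting coefficient by coefficient gives
\[
g(w/z)\bigl(A(z)B(w)-B(w)A(z)\bigr)\mu=f\mu\sum_{j\in\Z}(w/z)^j .
\]
The coefficient of $z^0w^0$ is the required identity.
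\end{proof}

\subsection{Truncation}

Let $R_E$ be the $\Z[y]$-span of the monomials of weight at most $E$, and let $D(E)$ be their number. The following is the usual argument by which subexponential growth yields almost invariant sets.

\begin{lemma}\label{lem:growth}
One can find in time $\poly(h)$ an integer $0\leq E\leq100h^3$ with $D(E+h)\leq2D(E)$. The monomials of $R_E$, and those of $R_{E+h}$, can be numbered consecutively so that the numbering and its inverse are computable in time $\poly(h)$.
\end{lemma}

\begin{proof}
There are $4h$ variables of each weight. For $\tau>0$, comparison with an integral gives $-\sum_{j\geq1}\ln(1-e^{-\tau j})\leq\pi^2/(6\tau)$. Thus
\[
D(E)\leq e^{\tau E}\prod_{j\geq1}(1-e^{-\tau j})^{-4h}\leq\exp(\tau E+7h/\tau).
\]
Taking $\tau=\sqrt{7h/E}$ gives $D(E)\leq\exp(6\sqrt{hE})$, and so $D(100h^3)\leq e^{60h^2}<2^{100h^2}$. Since $D(0)=1$, one of the ratios $D((i+1)h)/D(ih)$ with $0\leq i<100h^2$ is at most $2$.

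Order the polynomially many variables of weight at most $100h^3+h$. Dynamic programming counts the monomials of each weight in each final segment of this order. The table gives the values of $D$. It also converts a monomial into its lexicographic rank and back, one exponent at a time.
\end{proof}

On $R_E$, each product in Lemma~\ref{lem:wick} passes through $R_{E+h}$. However, $A_k$ and $B_k$ are not sparse, and must be applied one factor at a time. With a fixed order of the factors, the weight could rise far above $E+h$, and the dimension would grow exponentially. We avoid this by starting each term of the product at a suitable factor, in the manner of the cycle lemma of Dvoretzky and Motzkin~\cite{DM}.

Let $O$ be either $A$ or $B$. It is a product of $\ell\leq h$ commuting series $O^{(1)},\dots,O^{(\ell)}$, one per clause or one per variable, and we read their indices modulo $\ell$. Its coefficients are
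\begin{equation}\label{eq:modes}
O_k=\sum_{k_1+\dots+k_\ell=k}O^{(1)}_{k_1}\cdots O^{(\ell)}_{k_\ell},
\end{equation}
with finitely many non-zero terms on each monomial.

For $|k|\leq h$, define a directed acyclic graph $\Gamma(O,k)$ as follows. Its inner nodes are the integer triples $(j,i,\kappa)$ with $0\leq j<\ell$, $1\leq i<\ell$ and $|\kappa|\leq E+h$ that satisfy
\begin{equation}\label{eq:ballot}
\ell\kappa\leq ik,\quad\text{with strict inequality if } i\geq\ell-j .
\end{equation}
It also has an entry node, which stands for all the triples $(j,0,0)$, and an exit node, which stands for all the triples $(j,\ell,k)$. There is an arc from each $(j,i-1,\kappa)$ to each $(j,i,\kappa')$. Its label is the operator $O^{(j+i)}_{\kappa'-\kappa}$ on $R_{E+h}$, where output monomials of weight above $E+h$ are discarded. The \emph{value} of such a graph is the sum, over the paths from entry to exit, of the composition of the labels.

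\begin{lemma}\label{lem:cycle}
Let $\mu$ be a monomial of weight $e$, with $\max(e,e+k)\leq E+h$. The value of $\Gamma(O,k)$ maps $\mu$ to $O_k\mu$.
\end{lemma}

\begin{proof}
Condition~\eqref{eq:ballot} implies $\kappa\leq\max(0,k)$. Along a path, the image of $\mu$ at the node $(j,i,\kappa)$ has weight $e+\kappa\leq E+h$, so nothing is discarded.

Fix a tuple $(k_1,\dots,k_\ell)$ with sum $k$, and extend it periodically. The sequence $S_j=\sum_{i=1}^j(\ell k_i-k)$ has period $\ell$. If we start at the factor $j+1$, the change of weight $\kappa$ after $i$ factors satisfies $\ell\kappa-ik=S_{j+i}-S_j$. Hence~\eqref{eq:ballot} holds for all $1\leq i<\ell$ exactly when $j$ is the first index at which $S_0,\dots,S_{\ell-1}$ attains its maximum.

The tuple therefore corresponds to exactly one path, unless $\kappa<-(E+h)$ at some step of this rotation. In that case the weight becomes negative, and the term vanishes on $\mu$. Since the factors commute, the sum over paths is the sum~\eqref{eq:modes}.
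\end{proof}

\subsection{Proof of Proposition~\ref{prop:matrix}}

Create a source and a sink. For each $-h\leq k<h$, join them by two branches on new nodes:
\[
\text{source}\to\Gamma(B,-k),\ \Gamma(A,k)\to\text{sink},\qquad
\text{source}\to\Gamma(A,k),\ \Gamma(B,-k)\to\text{sink}.
\]
In each branch, the exit of the first graph is identified with the entry of the second. The first arc is labelled by the inclusion $R_E\to R_{E+h}$. The last arc is labelled by the projection $R_{E+h}\to R_E$, multiplied by $g_k$ in the first branch and by $-g_k$ in the second.

We turn this graph into a matrix as in Valiant's simulation of formulas by determinants~\cite{Valiant}. Take one copy of $R_{E+h}$ for each node other than the source and the sink. Let $J$ be the block matrix of the arcs between these nodes, $U$ that of the arcs leaving the source, and $W$ that of the arcs entering the sink. Let $\M_\theta(y)$ be the matrix on the left of~\eqref{eq:schur}.

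\medskip\noindent{\bf Correctness.}
The graph is acyclic, so $J$ is nilpotent and $W(I-J)^{-1}U$ is the sum over paths from source to sink. By Lemmas~\ref{lem:cycle} and~\ref{lem:wick}, this sum is $f(y)$ times the identity of $R_E$. Block elimination over $\Z[y]$ then gives
\[
\M_\theta(y)\sim I\oplus(f(y)-\theta)I_{D(E)} .
\]
For (1), substitute $y=1$ and put $s=D(E)$.

For (2), take $\theta=0$, substitute for $y$ the nilpotent Jordan block $Y$ of size $2^{n+1}$, and put $s=2^nD(E)$. If $\Phi$ is unsatisfiable, then $f(Y)=0$ and the nullity is $2s$. Otherwise, the lowest term of $f$ is $y^e$ for some $e<2^n$. Then $f(Y)$ has nullity $e$ over every field, and the total nullity is at most $s$.

\medskip\noindent{\bf Analysis.}
There are $8h$ graphs $\Gamma$, each with $O(h^2(E+h))=O(h^5)$ nodes. By Lemma~\ref{lem:growth}, the matrix has size $O(h^6s)$ in both cases.

It remains to check that it is succinct. A factor $O^{(i)}$ is a sum of at most eight products of at most three series, attached to distinct occurrences. Between monomials of $R_{E+h}$, only variables of weight at most $E+h$ can be multiplied in or differentiated out. Each label inside a graph $\Gamma$ is thus a sum of polynomially many operators, each of which changes at most three specified exponents by $\pm1$. The image and the preimage of a monomial under such an operator, and the coefficient, are computed directly. The integers $g_k$ have $O(h)$ bits, and the powers of $Y$ are shifts. With the numbering of Lemma~\ref{lem:growth}, any row or column can therefore be listed in polynomial time. \qed

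\section{From Matrices to Complexes}

We now realize a succinct matrix by a complex, losing only a polynomial factor in normalized nullity.

\subsection{Reduction to Three Entries}

Call a square matrix \emph{thin} if its entries lie in $\{0,\pm1\}$, each row and each column has at most three non-zero entries, and its size is a power of two.

\begin{lemma}\label{lem:thin}
From a succinct matrix $\M$ one can compute in polynomial time a thin succinct matrix $\M'\sim I\oplus\M$, whose size is larger by a factor polynomial in the length of the description. If the entries of $\M$ and the number of non-zero entries per row and column are bounded by constants, then $\sigma(\M')=\Omega(\min(1,\sigma(\M)))$.
\end{lemma}

\begin{proof}
Let $\M$ have size $N$, at most $\delta$ non-zero entries per row and column, and entries of at most $b$ bits. We compute $\M x$ by instructions that each define a new unknown as a signed sum of at most two distinct earlier unknowns.
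\begin{itemize}
\item[-] For each column $j$, make a chain of $\delta b$ copies of $x_j$.
\item[-] For each of the $\delta$ slots in the list of column $j$, compute $\M_{ij}x_j$ by Horner's rule in $b$ rounds. A round copies the current value, adds the value to its copy, and then adds $0$ or $\pm1$ times a fresh member of the chain.
\item[-] For each row, accumulate its products with $\delta$ instructions.
\end{itemize}
Unused instructions define their unknown to be zero. Every unknown is read at most twice.

Take one equation per instruction, and for each row an equation stating that its final sum is zero. The system is square, of size $N(1+4\delta b+\delta)$, and succinct. It has at most three entries, all $\pm1$, per row and column. It has the form~\eqref{eq:schur}, with $\theta=0$ and $W(I-J)^{-1}U=\M$. Adding an identity block makes its size a power of two.

If $\delta$ and $b$ are bounded, so are the norms of $J$, $U$, $W$ and the nilpotency index of $J$. The two matrices that perform the block elimination then have bounded norm, which proves the last claim.
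\end{proof}

\subsection{Complexes of Bounded Degree}

The following construction is a succinct version of that of Edelsbrunner and Parsa~\cite{EP}.

\begin{lemma}\label{lem:bounded}
From a thin succinct matrix $\M$ of size $N$ one can compute in polynomial time a complex of type \textup{(B)} with $m_2=\omega_0N$, for an absolute constant $\omega_0$, such that $\partial_2$ is equivalent to $I\oplus\M$ with zero rows added. Moreover, $\sigma(\partial_2)=\Omega(\min(1,\sigma(\M)))$.
\end{lemma}

\begin{proof}
For each row $i$, take an oriented $4$-cycle $Z_i$. For each column $j$, take a new copy of a fixed triangulated sphere with three holes, bounded by disjoint $4$-cycles. For each non-zero entry $\M_{ij}$, join one of the holes to $Z_i$ by an annulus of eight triangles. Close each remaining hole by a disc of eight triangles, namely a cone with two of its triangles subdivided. Attach the annuli so that the resulting oriented surface has boundary $\sum_i\M_{ij}Z_i$. All these surfaces have the same number $\omega_0$ of triangles, and each $Z_i$ meets at most three of them. The union is a succinct complex of bounded degree.

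In each surface, choose a base triangle and a spanning tree of the dual graph. A $2$-chain $e$ has as integral coordinates its coefficients $x_j$ on the base triangles and its differences across the tree edges. These differences are, up to sign, rows of $\partial_2$. Once they are eliminated, the other interior edges give zero rows, and each edge of $Z_i$ gives the row $\pm(\M x)_i$. This proves the equivalence.

Let $e^*$ be the chain with constant coefficient $x_j$ on the $j$-th surface. The surfaces have bounded size, so $\|e-e^*\|=O(\|\partial_2e\|)$. Hence $2\|\M x\|=\|\partial_2e^*\|=O(\|\partial_2e\|)$. As $\|e^*\|=\sqrt{\omega_0}\,\|x\|$, the last claim follows.
\end{proof}

\subsection{Rips Complexes}

A graph of polynomial size cannot have a vertex for every row. We store indices in cliques instead, and modify them one vertex at a time. The construction combines the encoding of consistent computations by cliques~\cite{FGLSS}, reversible erasure~\cite{Bennett}, and the replication of vertices that gives complete multipartite graphs their large Betti numbers~\cite{Berry}.

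\begin{proposition}\label{prop:rips}
From a thin succinct matrix $\M$ of size $N$ one can compute polynomially bounded integers $d$ and $\omega$ with the following property. For every integer $L\geq1$, one can construct, in time polynomial in $L$ and in the description of $\M$, a complex $\K$ of type \textup{(R)} and dimension $d$ such that, for every field $\F$,
\[
\frac{\nul_\F\M}{\omega N}-\frac dL\ \leq\ \nb(\K,\F)\ \leq\ \frac{\nul_\F\M}{\omega N}.
\]
Moreover, $\sigma(\partial_d)\geq\min(1,\sigma(\M))/(4\omega^{3/2})$.
\end{proposition}

\begin{proof}
{\bf Corners.} A \emph{corner} is a pair $\chi=(j,\alpha)$, where $j$ is a column and $\alpha\in\{0,1\}^3$. Its sign is $(-1)^{|\alpha|}$, where $|\alpha|$ is the number of ones. Since $N$ is a power of two, the $8N$ corners are all the bit strings of a certain length. Assign each non-zero entry of column $j$, in order, to the first available corner $(j,\alpha)$ of the same sign.

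We give each corner a \emph{name} $\nu$ and a \emph{port} $p\in\{1,2,3\}$. If it carries the $p$-th non-zero entry of row $i$, its name is $(0,i,000)$ and its port is $p$. If it carries no entry, its name is $(1,j,\alpha)$ and its port is $1$. The corners named $\nu$ have the distinct ports $1,\dots,\deg\nu$, where $\deg\nu=0$ for a string that names no corner. Construct circuits over the alphabet $\{0,1,2,3\}$, with gates of at most two inputs, that compute
\[
C_1:\chi\mapsto(\nu,p),\qquad C_2:\nu\mapsto\deg\nu,\qquad C_3:(\nu,p)\mapsto\chi .
\]

\medskip\noindent{\bf Stages.}
Introduce a \emph{register} for each bit of $\chi$, each bit of $\nu$, the port $p$, and each gate. Let $d$ be the number of registers. The value of a gate register is the tuple of inputs of the gate, which determines its output. Impose the following constraints, each on two registers: every gate input agrees with its source, the outputs of $C_1$ are $(\nu,p)$, the outputs of $C_3$ are $\chi$, and $p$ is at most the output of $C_2$. The solutions correspond bijectively to the corners.

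Order the registers in two ways, listing the gates of each circuit in order of evaluation:
\[
\text{forward: }\ \chi,\ C_1,\ \nu,\ p,\ C_2,\ C_3;\qquad
\text{backward: }\ \nu,\ C_2,\ p,\ C_3,\ \chi,\ C_1 .
\]
Consider a forward prefix containing all of $\chi$, or a backward prefix containing $p$. The assignments of this prefix that satisfy the constraints within it also correspond bijectively to the corners, by restriction. This is clear for the two shortest such prefixes, and each later register is forced by earlier ones.

A register has one of three \emph{statuses}: waiting, active or erased. At stage $0$, the bits of $\chi$ are active and the other registers are waiting. Activate them one at a time in forward order. Then erase registers one at a time in the reverse of the backward order, until only $\nu$, $C_2$ and $p$ are active. This defines stages $0,\dots,T$, with $T\leq2d$ and pairwise distinct patterns of statuses. At each stage, the active registers form a prefix of the kind just considered. Put $\omega=16(T+1)$.

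\medskip\noindent{\bf The graph.}
The graph has $d+1$ independent parts. The part of a register consists of the pairs (content, label). The content is ``waiting'', ``erased'', or a value of the register, which is then active. The label lies in $\{1,\dots,L\}$. Vertices of distinct registers are adjacent unless both are active and their values violate a constraint.

The last part consists of \emph{control} vertices, of the following kinds. Each kind allows certain contents for each register, and \emph{locks} certain registers.
\begin{itemize}
\item[-] \emph{Column}: allows the statuses of stage $0$, and locks the three bits of $\alpha$.
\item[-] \emph{Step $\tau$}, for $1\leq\tau\leq T$: allows the statuses of stages $\tau-1$ and $\tau$, and locks the one register in which they differ.
\item[-] \emph{Row}: allows the statuses of stage $T$, with the first bit of $\nu$ equal to $0$, and locks $p$.
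\item[-] \emph{End}: allows the statuses of stage $T$, with the first bit of $\nu$ equal to $1$, and locks nothing.
\end{itemize}
There is one control vertex for each kind and each choice of labels for its locked registers. It is adjacent to a register vertex when the content is allowed and, if the register is locked, the label is the chosen one. The graph has $O(dL+L^3)$ vertices. Let $\K$ be its clique complex.

A $d$-simplex has one vertex in each part. Its register vertices are specified by a vector of labels $\lambda\in\{1,\dots,L\}^d$, a stage $\tau$ and a corner $\chi$. Exactly two control vertices complete them. The first is of kind step $\tau$, or column if $\tau=0$. The second is of kind step $\tau+1$, or row or end if $\tau=T$. Hence
\[
m_d=L^d\cdot(T+1)\cdot8N\cdot2=\omega NL^d .
\]
This parametrization and its inverse are computed by evaluating the circuits, so $\K$ is succinct.

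\medskip\noindent{\bf Correctness.}
Orient the simplices by a fixed order of the parts. The sign of a facet in a boundary then depends only on the omitted part. Up to sign, each row of $\partial_d$ is thus the sum of the coefficients of the $d$-simplices containing a given facet.

Call a facet of a $d$-simplex \emph{loose} if it omits a register that its control vertex does not lock, and \emph{tight} otherwise. In a loose facet the missing label is arbitrary, so the facet lies in at least $L$ simplices of dimension $d$. There are therefore at most $dm_d/L$ loose facets.

A tight facet determines $\lambda$. The tight rows thus split into $L^d$ copies of one matrix $\mathbf T$. Fix $\lambda$, and denote by $e^-_\tau(\chi)$ and $e^+_\tau(\chi)$ the coefficients of the first and second simplices at stage $\tau$ and corner $\chi$. The rows of $\mathbf T$ are:
\begin{itemize}
\item[(i)] $e^-_\tau(\chi)+e^+_\tau(\chi)$, when the control vertex is omitted;
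\item[(ii)] $e^+_{\tau-1}(\chi)+e^-_\tau(\chi)$, when the register locked by step $\tau$ is omitted, since the remaining active registers determine $\chi$;
\item[(iii)] $e^-_0(j,\alpha)+e^-_0(j,\alpha')$, for $\alpha$ and $\alpha'$ differing in one bit, when a column vertex is present and that bit is omitted;
\item[(iv)] the sum of $e^+_T(\chi)$ over the corners carrying an entry of row $i$, when a row vertex is present and $p$ is omitted.
\end{itemize}
Put $x_j=e^-_0(j,000)$. Rows (i)--(iii) vanish exactly when
\begin{equation}\label{eq:ideal}
e^-_\tau(j,\alpha)=-e^+_\tau(j,\alpha)=(-1)^{|\alpha|}x_j\qquad\text{for all }\tau,j,\alpha .
\end{equation}
Row (iv) then equals $-(\M x)_i$. Hence $\nul_\F\mathbf T=\nul_\F\M$, and the tight rows have a kernel of dimension $L^d\nul_\F\M$. Adding the loose rows lowers this dimension by at most $dm_d/L$. Dividing by $m_d$ gives the bounds on $\nb(\K,\F)$.

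\medskip\noindent{\bf Singular values.}
Adding rows cannot decrease $\sigma$, so $\sigma(\partial_d)\geq\sigma(\mathbf T)$. Given a real vector $e$, let $e^*$ be the vector defined by~\eqref{eq:ideal} with the same $x$. Each column $j$ has $\omega$ coordinates. In each of them, $e-e^*$ is a signed sum of at most $\omega$ distinct entries of $\mathbf Te$, taken among the rows (i)--(iii) of that column. By the Cauchy--Schwarz inequality, $\|e-e^*\|\leq\omega\|\mathbf Te\|$. The rows (iv) have disjoint supports of size at most three, so
\[
\|\M x\|\leq\|\mathbf Te\|+\sqrt3\,\|e-e^*\|\leq3\omega\|\mathbf Te\| .
\]
Since $\|e^*\|=\sqrt\omega\,\|x\|$, we obtain $\min(1,\sigma(\M))\,\|e\|\leq4\omega^{3/2}\|\mathbf Te\|$.
\end{proof}

\section{Complexity Analysis}

\subsection{Proofs of the Theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:thin} to the matrix of Proposition~\ref{prop:matrix}(2). The result is a thin matrix of size $N\leq s\cdot\poly(|\Phi|)$. Over every field, its nullity is at most $s$ if $\Phi$ is satisfiable, and is $2s$ otherwise. For type (B), apply Lemma~\ref{lem:bounded} and put $\eta=s/(\omega_0N)$. For type (R), put $\eta=s/(\omega N)$ and apply Proposition~\ref{prop:rips} with $L=\lceil2d/\eta\rceil$. In both cases the stated bounds hold, and an estimate within $\eta/5$ decides satisfiability.
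\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Start instead from Proposition~\ref{prop:matrix}(1). The thin matrix is equivalent to $I\oplus(\#\Phi-\theta)I_s$. Its nullity is $s$ if $\#\Phi=\theta$ in $\F$, and $0$ otherwise. For type (B), put $\eta=s/m_2$. Lemma~\ref{lem:bounded} gives both the Betti number and the torsion of the cokernel of $\partial_2$. For type (R), put $\eta=s/(2\omega N)$ and $L=\lceil d/\eta\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $Q=q_1\cdots q_r$, and let $\M$ be the thin matrix in either of the two proofs above. Its absolute row and column sums are at most $3$, so $\|\M\|\leq3$ and $\sigma(\M+2QI)\geq1$. The matrix $\M+2QI$ equals $\M$ in each characteristic $q_i$. It has bounded entries, and at most four of them are non-zero in a row or column. A second application of Lemma~\ref{lem:thin} gives a thin matrix with the same nullity in these characteristics, and with $\sigma$ bounded below by a constant depending only on $Q$. Continue as before with this matrix. The least eigenvalue of $\Delta$ is $\sigma(\partial_d)^2$, which is bounded below by Lemma~\ref{lem:bounded} or Proposition~\ref{prop:rips}.
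\end{proof}

\subsection{Discussion and Limitations}

The error in our theorems is inverse polynomial. By padding the description, hardness holds for an error equal to any fixed negative power of the input length. For type (B) in characteristic zero, Elek's algorithm~\cite{Elek} rules out hardness for a constant error, unless $\mathsf{NP}\subseteq\mathsf{BPP}$. Our method does not decide whether a constant error is NP-hard in positive characteristic.

The dimension of our Rips complexes grows with the formula, and their cliques are a small fraction of all vertex sets of the same size. Sampling uses the enumeration supplied with the graph, and we claim nothing for complexes dense enough for rejection sampling. We also do not settle whether the gapped problem over $\Q$ is hard for classical computers.

\section{Applications}

\subsection{Quantum and Sampling Algorithms}

\begin{corollary}
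If Betti estimation over some field has a bounded-error polynomial-time quantum algorithm, for either type of complex, then $\mathsf{NP}\subseteq\mathsf{BQP}$. In positive characteristic, this holds even if the running time may also depend polynomially on the inverse of the spectral gap. The same statements hold for randomized algorithms, with $\mathsf{BPP}$ in place of $\mathsf{BQP}$.
\end{corollary}

\begin{proof}
Run the algorithm on the complexes of Theorems~\ref{thm:main} and~\ref{thm:gap}.
\end{proof}

Over $\Q$, the gapped problem has a polynomial-time quantum algorithm~\cite{LGZ,GCD}. For type (B) with a constant gap, it even has a classical one. Indeed, for a constant $C\geq\|\Delta\|$ and some $j=O(\log(1/\varepsilon))$, the average diagonal entry of $(I-\Delta/C)^j$ is within $\varepsilon$ of $\nb(\K,\Q)$, and each such entry depends on $\poly(1/\varepsilon)$ simplices; compare~\cite{AGSS}. By Theorem~\ref{thm:gap}, on this same class of inputs the problem is NP-hard over $\Z/2\Z$.

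\subsection{Multi-Field Persistence}

Estimating in several fields, as proposed in~\cite{BM} for exact computation, recovers the exact number of solutions.

\begin{corollary}
For either type of complex, Betti estimation is $\mathsf{C}_=\mathsf{P}$-hard over $\Q$, and $\mathsf{Mod}_q\mathsf{P}$-hard over $\Z/q\Z$. Betti estimation over the first $r$ prime fields, with $r$ given in unary, is $\#\mathsf P$-hard under Turing reductions.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:count}, an estimate decides whether $\#\Phi=\theta$ in the given field. This proves the first two claims. If $\Phi$ has $n$ variables, try every residue $\theta$ modulo each of the first $n+1$ primes. This takes polynomially many estimates. The product of these primes exceeds $2^n$, so the Chinese Remainder Theorem determines $\#\Phi$.
\end{proof}

Finally, in the Rips filtration of a metric with distances $1$ and $2$, the persistence diagram in degree $d\geq1$ consists of $\beta_d(\K,\F)$ copies of the point $(1,2)$. All our lower bounds for type (R) therefore apply to estimating the total persistence of a Rips filtration within $\varepsilon m_d$, where $m_d$ counts the $d$-simplices at scale $1$.

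\appendix
\section{Notations}

\begin{itemize}
\item $m_d$ number of $d$-simplices, and $\nb=\beta_d/m_d$ normalized Betti number,
\item $\nul_\F$ dimension of the kernel over $\F$, and $\sigma$ least singular value,
\item $\Phi$ a formula with $n$ variables, $h$ occurrences and $\#\Phi$ satisfying assignments,
\item $f(y)$ generating polynomial of the satisfying assignments,
\item $A_k$ and $B_k$ operators built from the clauses and from the variables,
\item $R_E$ span of the $D(E)$ monomials of weight at most $E$,
\item $N$ size of a matrix, and $s$ multiplicity in Proposition~\ref{prop:matrix},
\item $L$ number of labels, and $T$ last stage, in the Rips construction.
\end{itemize}

\end{document}
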